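\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\eps}{\varepsilon}

\title{A Power Saving for the Energy in the Affine Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite set of affine transformations, viewed as a plane point set with at most $M$ points on a line and at most $m$ on a vertical line. Petridis, Roche-Newton, Rudnev and Warren showed that its energy is $O(m^{1/2}|A|^{5/2}+M|A|^2)$. In characteristic zero we improve this by a power whenever the first term exceeds the second by a power. The main tool is a strengthening of the Szemer\'edi--Trotter theorem for lines with slopes in a multiplicative group of finite rank. We also show that no such improvement holds in positive characteristic under the original hypotheses, and that the bound $O(M|A|^2)$ fails even over the rationals.
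\end{abstract}

\section{Introduction}

Let $\F$ be a field and let $A$ be a finite subset of $\Aff(\F)$, the group of maps $g(x)=g_1x+g_2$ with $g_1\neq0$. We call $g_1$ the \emph{slope} of $g$ and identify $g$ with the point $(g_1,g_2)\in\F^2$. Vertical lines are then cosets of the group of translations, and all other lines are cosets of point stabilisers. The two energies of $A$ are
\[
E(A)=|\{(g,h,u,v)\in A^4: g^{-1}h=u^{-1}v\}|,\qquad E^*(A)=|\{(g,h,u,v)\in A^4: gh=uv\}|.
\]
The equation defining $E(A)$ may also be written $ug^{-1}=vh^{-1}$, and the one defining $E^*(A)$ as $u^{-1}g=vh^{-1}$. Cauchy--Schwarz therefore gives Shkredov's inequality $E^*(A)\le E(A)$, so we only need to consider $E(A)$.

A set on a line can have energy of order $|A|^3$, so any nontrivial estimate has to limit collinearity. Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW} proved the following.\footnote{We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$ for a constant $C$, which is absolute unless a dependence is indicated.}

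\begin{theorem}[{\cite[Theorem 2.1]{PRRW}}]\label{t:old}
Suppose that $A$ has at most $M$ points on any line and at most $m$ on any vertical line. In characteristic $p>0$ assume that $m|A|\le p^2$. Then
\[
E(A)\ll m^{1/2}|A|^{5/2}+M|A|^2.
\]
\end{theorem}

They showed that the second term is needed, and conjectured that it alone is the truth, possibly up to a subpolynomial factor.

Stronger bounds are known for special sets. For real Cartesian products with factors of not too different sizes, Rudnev and Shkredov \cite{RuSh} proved that
\begin{equation}\label{e:grid}
E(C\times D)\ll |C|^{5/2-\delta}|D|^3
\end{equation}
for some small $\delta>0$, whereas Theorem \ref{t:old} gives $\delta=0$. Other structured families are treated in \cite{RNW}, and more recently in \cite{Yao}, which uses Lewko's Szemer\'edi--Trotter theorem over arbitrary fields \cite{Lewko}. For general sets we know of no earlier improvement of Theorem \ref{t:old}.

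\section{Main results}

Our main result passes the threshold of Theorem \ref{t:old} for arbitrary sets.

\begin{theorem}\label{t:main}
There is an absolute constant $\delta>0$ with the following property. Let $\F$ have characteristic zero, and let $A\subset\Aff(\F)$ be a finite set with at most $M$ points on any line and at most $m$ on any vertical line. Then for every $\eps>0$,
\[
\max\{E(A),E^*(A)\}\ll_\eps M^{\eps}\left(\frac{M^2}{m|A|}\right)^{\delta}m^{1/2}|A|^{5/2}+M|A|^2 .
\]
If $\F=\R$, this also holds with $\eps=0$.
\end{theorem}

If $M^2\ge m|A|$, then Theorem \ref{t:old} already gives the conjectured bound. Theorem \ref{t:main} saves a power of $|A|$ as soon as $M^2\le m|A|^{1-\eta}$ for a fixed $\eta>0$. Over the reals it gives \eqref{e:grid} whenever $|D|\ge|C|$.

The constant $\delta$ is effective but very small, and we do not compute it. The conjecture of \cite{PRRW} remains open in characteristic zero. In two situations the proof gives explicit exponents.

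\begin{theorem}\label{t:explicit}
Let $\F,A,m,M$ be as in Theorem \ref{t:main}, and let $\eps>0$.
\begin{itemize}
\item[(i)] We have $E(A)\ll_\eps M^{2/5}m^{2/5}|A|^{12/5+\eps}+M|A|^2$.
\item[(ii)] If the slopes of $A$ lie in a subgroup of $\F^*$ of rank $r$, then
\[
E(A)\ll_\eps e^{O(r)}M^{1/21}m^{10/21}|A|^{52/21+\eps}+M|A|^2.
\]
\end{itemize}
\end{theorem}

For example, part (i) lowers the exponent for sets with no three collinear points from $5/2$ to $12/5+\eps$. It gains nothing once $M\ge(m|A|)^{1/4}$. Part (ii) corresponds to $\delta=1/42$.

The appendix gives two limits on further progress. First, in $\F_p$ the first term of Theorem \ref{t:old} is attained by a set for which the second term is much smaller. So Theorem \ref{t:main} does not extend to positive characteristic under the condition $m|A|\le p^2$, though it may for smaller sets. Second, there are arbitrarily large $A\subset\Aff(\mathbb Q)$ with
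\begin{equation}\label{e:lower}
E(A)\gg M|A|^2\exp\left(c\sqrt{\frac{\log|A|}{\log\log|A|}}\right),
\end{equation}
where $c>0$ is absolute. Thus the subpolynomial factor allowed for in \cite{PRRW} does occur, and it exceeds every power of $\log|A|$.

The power saving comes from the following incidence theorem.

\begin{theorem}\label{t:ST}
Let $\Gamma\le\CC^*$ have rank $r$, let $Q\subset\CC^2$ be finite, and let $k\ge44$. For every $\eps>0$, the number of lines with slope in $\Gamma$ that contain at least $k$ points of $Q$ is
\[
\ll_\eps e^{O(r)}\frac{|Q|^{5/3}}{k^{7/3-\eps}}+\frac{|Q|}{k}.
\]
If $Q\subset\R^2$, this also holds with $\eps=0$.
\end{theorem}

For fixed $r$ and $\eps=0$, the first term is the Szemer\'edi--Trotter term $|Q|^2/k^3$ multiplied by $(k^2/|Q|)^{1/3}$. Some lower bound on $k$ is necessary, because every chord of the set $\{(2^i,2^{-i}):1\le i\le n\}$ has slope in $\pm2^{\mathbb Z}$.

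Several ingredients come from earlier work. The reduction to point-plane incidences, and the use of Beck's theorem inside each plane, are from \cite{PRRW}. Unit equations were applied to sum-product problems by Chang \cite{Chang}, and they are combined with the weak polynomial Freiman--Ruzsa theorem in \cite{Mudgal,HMS}. The closest relative of our Lemma \ref{l:local} is \cite[Lemma 4]{BRW}, which studies angles through a unit equation for the directions to three fixed points. Our partition lemma follows the method of Solymosi and Tao \cite{SoTa} and of Do and Sheffer \cite{DS}. The incidence estimate behind Theorem \ref{t:explicit}(i) is of a known type \cite{EGS,DS}, and only its application here is new.

\subsection*{Two applications}

By Cauchy--Schwarz, both $|AA|$ and $|A^{-1}A|$ are at least $|A|^4/E(A)$. This gives a growth estimate.

\begin{corollary}
Under the hypotheses of Theorem \ref{t:main},
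\[
\min\{|AA|,|A^{-1}A|\}\gg_\eps\min\left\{M^{-2\delta-\eps}m^{-1/2+\delta}|A|^{3/2+\delta},\ M^{-1}|A|^2\right\}.
\]
\end{corollary}

We can also lower the exponent $12$ obtained in \cite[Theorem 2.3]{PRRW} for Elekes' theorem on rich lines in grids.

\begin{corollary}\label{c:grid}
Let $S\subset\R$ have $n$ elements. Suppose that each of $n$ lines, none horizontal or vertical, contains at least $\alpha n$ points of $S\times S$. Then $\gg\alpha^{12/(1+2\delta)}n$ of the lines are parallel or concurrent.
\end{corollary}

\section{Proofs}

A finitely generated field of characteristic zero embeds in $\CC$. An embedding preserves energy, collinearity and the rank of the group generated by the slopes, so we may assume $\F\subseteq\CC$. We may also assume $1\le m\le M\le|A|$.

We first deduce the energy bounds from Theorem \ref{t:ST} and a partition lemma. These two results are proved afterwards, in Sections \ref{s:ST} and \ref{s:part}.

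\subsection{Proof of Theorems \ref{t:main} and \ref{t:explicit}}

Suppose that some lines through each point $p$ of a set have been \emph{marked at $p$}. An incidence between $p$ and a hyperplane is \emph{exceptional} if the hyperplane contains a line marked at $p$, and \emph{regular} otherwise. Lines and hyperplanes in $\CC^d$ are always complex.

\begin{lemma}\label{l:part}
Let $d\in\{2,3\}$ and $\eps>0$. There is a constant $B=B(\eps)$ such that the following holds. For any finite $P\subset\CC^d$ and any $s\ge1$, one can partition $P$ into parts of size at most $\max\{1,|P|/s\}$, and mark at most $2d$ lines at each point, so that every hyperplane has regular incidences with at most $Bs^{1-1/d+\eps}$ parts. For $P\subset\R^2$ and real lines, this also holds with $\eps=0$.
\end{lemma}

The next lemma takes the place of the point-plane theorem used in \cite{PRRW}.

\begin{lemma}\label{l:pp}
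Let $P$ be a set of $X$ points and $\Pi$ a set of $X$ planes in $\CC^3$. Suppose that every line contains at most $M$ of the points and lies in at most $M$ of the planes. Write $I(P,\Pi)$ for the number of incidences.
\begin{itemize}
\item[(i)] We have $I(P,\Pi)\ll_\eps X(MX)^{2/5+\eps}+MX$.
\item[(ii)] Suppose also that each plane has the form $z=ax-\gamma y+b$, with $\gamma$ in a fixed group $\Gamma\le\CC^*$ of rank $r$. If $\Lambda\ge1$ and $X\le\Lambda M^2$, then
\[
I(P,\Pi)\ll_\eps e^{O(r)}M^{\eps}\Lambda^{10/21+\eps}MX.
\]
The factor $M^\eps$ can be omitted if $P\subset\R^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:part} with a parameter $s$ to be chosen. There are at most $6MX$ exceptional incidences. For a plane $\pi$ and a part $S$, let $n(\pi,S)$ be the number of regular incidences between them. It is nonzero for at most $BXs^{2/3+\eps}$ pairs $(\pi,S)$.

(i) Two distinct points lie in at most $M$ of the planes, so
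\[
\sum_{\pi,S}n(\pi,S)(n(\pi,S)-1)\le M\sum_S|S|(|S|-1)\le MX^2/s.
\]
Cauchy--Schwarz, applied to $n(\pi,S)-1$ over the pairs with $n(\pi,S)\ne0$, gives
\[
\sum_{\pi,S}n(\pi,S)\ll_\eps Xs^{2/3+\eps}+X(MX)^{1/2}s^{-1/6+\eps}.
\]
Now take $s=(MX)^{3/5}$.

(ii) We use Beck's theorem, which holds in $\CC^2$ by work of T\'oth \cite{Toth}: there is an absolute $c>0$ such that $n$ points, with at most $cn$ on any line, span at least $cn^2$ lines. These lines have at least $2cn^2$ incidences with the points, and each point lies on at most $n$ of them. Hence at least $cn$ of the points lie on at least $cn$ spanned lines each.

Call $(\pi,S)$ \emph{heavy} if $n(\pi,S)\ge45M/c$. The other pairs contribute $\ll_\eps MXs^{2/3+\eps}$ regular incidences. If $(\pi,S)$ is heavy, then $|S|\le X/s$, and at least $c\,n(\pi,S)$ points $p\in\pi\cap S$ have the property that
\begin{equation}\label{e:star}
\pi\text{ contains at least $45M$ distinct lines joining $p$ to other points of $S$.}
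\end{equation}
It remains to count the pairs $(p,\pi)$ satisfying \eqref{e:star}.

Fix $p\in S$. To each line joining $p$ to another point of $S$ and having a direction of the form $(1,\eta,\zeta)$, associate the point $(-\eta,\zeta)\in\CC^2$. This gives a set $Q$ with $|Q|\le X/s\le\Lambda M^2/s$, and $Q$ is real if $P$ is. A plane $z=ax-\gamma y+b$ through $p$ contains the direction $(1,\eta,\zeta)$ exactly when $\zeta=a-\gamma\eta$. So distinct planes of $\Pi$ through $p$ become distinct lines with slope in $\Gamma$. Each of these planes contains just one direction with first coordinate zero. A plane satisfying \eqref{e:star} therefore gives a line with at least $44M$ points of $Q$. By Theorem \ref{t:ST}, the number of such planes is
\[
\ll_\eps e^{O(r)}M^{1+\eps}(\Lambda/s)^{5/3}+M\Lambda/s,
\]
with no factor $M^\eps$ in the real case. Summing over $p$, we obtain
\[
I(P,\Pi)\ll_\eps MX\left(s^{2/3+\eps}+e^{O(r)}M^\eps(\Lambda/s)^{5/3}+\Lambda/s\right).
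\]
The choice $s=\Lambda^{5/7}$ completes the proof.
\end{proof}

For the rest of this subsection put
\[
N=|A|,\qquad \Lambda=mN/M^2.
\]

\begin{proof}[Proof of Theorem \ref{t:explicit}]
We recall the reduction from \cite{PRRW}. The equation $g^{-1}h=u^{-1}v$ is equivalent to
\begin{equation}\label{e:coords}
g_1v_1=u_1h_1,\qquad u_1(h_2-g_2)=g_1(v_2-u_2).
\end{equation}
For $\lambda\in\CC^*$ let $\mathcal C_\lambda=\{(g,v)\in A^2:g_1v_1=\lambda\}$ and $X_\lambda=|\mathcal C_\lambda|$. Then
\begin{equation}\label{e:X}
X_\lambda\le mN,\qquad\sum_\lambda X_\lambda=N^2.
\end{equation}
Let $P_\lambda$ consist of the points $(g_1,g_2,g_1v_2)$ with $(g,v)\in\mathcal C_\lambda$, and let $\Pi_\lambda$ consist of the planes $z=u_2x-u_1y+u_1h_2$ with $(u,h)\in\mathcal C_\lambda$. Both parametrisations are injective, and \eqref{e:coords} gives
\[
E(A)=\sum_\lambda I(P_\lambda,\Pi_\lambda).
\]

A line not parallel to the $z$-axis projects injectively to a line in the $(x,y)$-plane, so it contains at most $M$ points of $P_\lambda$. On a line parallel to the $z$-axis, both $g$ and $v_1$ are fixed, so it contains at most $m\le M$ points. The planes of $\Pi_\lambda$ containing a given line have collinear coefficient vectors $(u_1,u_2,u_1h_2)$. These vectors belong to $P_\lambda$, so there are at most $M$ such planes.

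Thus Lemma \ref{l:pp} applies. Its first part, summed using \eqref{e:X}, gives (i). If the slopes lie in a group of rank $r$ and $\Lambda\ge1$, its second part gives
\begin{equation}\label{e:rank}
E(A)\ll_\eps e^{O(r)}M^\eps\Lambda^{10/21+\eps}MN^2,
\end{equation}
with no factor $M^\eps$ over $\R$. This proves (ii) when $\Lambda\ge1$. When $\Lambda<1$, it follows from Theorem \ref{t:old}.
\end{proof}

To remove the hypothesis on the rank we use the weak polynomial Freiman--Ruzsa theorem.

\begin{theorem}[Gowers, Green, Manners and Tao {\cite[Theorem 1.3]{GGMT}}]\label{t:PFR}
Let $K\ge2$ and let $Y\subset\mathbb Z^D$ be finite, with $|Y+Y|\le K|Y|$. Then some $Y'\subseteq Y$ with $|Y'|\ge K^{-O(1)}|Y|$ lies in an affine subspace of dimension $O(\log K)$.
\end{theorem}

For $A'\subseteq A$, let $\mathcal E(A')$ be the number of $(g,h,u,v)\in(A')^4$ with $g_1v_1=u_1h_1$.

\begin{lemma}\label{l:decomp}
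For every $K\ge2$ there is a partition $A=A_0\sqcup A_1\sqcup\dots\sqcup A_J$ with $J\le K^{O(1)}$ such that $\mathcal E(A_0)\le mN^3/K$ and, for each $j\ge1$, the slopes of $A_j$ lie in a group of rank $O(\log K)$.
\end{lemma}

\begin{proof}
Let $A'\subseteq A$ satisfy $\mathcal E(A')>mN^3/K$. It suffices to find $K^{-O(1)}N$ elements of $A'$ whose slopes lie in a group of rank $O(\log K)$, since we can then remove them and repeat.

Put $n=N/m$, and let $S$ be the set of slopes that occur more than $m/(8K)$ times in $A'$. Then $|S|\le8Kn$. In a quadruple counted by $\mathcal E(A')$, any three members determine the slope of the fourth. So at most $mN^3/(2K)$ of these quadruples involve a slope outside $S$. Each slope occurs at most $m$ times, and hence the multiplicative energy of $S$ satisfies
\[
E^\times(S)\ge n^3/(2K).
\]
It follows that $|S|\ge K^{-O(1)}n$ and $E^\times(S)\ge K^{-O(1)}|S|^3$. By the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality \cite{TV}, there are $L=K^{O(1)}$ and $S_1\subseteq S$ with
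\[
|S_1|\ge|S|/L,\qquad|S_1S_1S_1|\le L|S_1|.
\]

Let $\phi:\langle S_1\rangle\to\mathbb Z^D$ be the quotient by the torsion subgroup, and let $f$ be the size of the largest fibre of $\phi$ in $S_1$. Multiplying $S_1S_1$ by that fibre shows that
\[
f|\phi(S_1)|\le f|\phi(S_1)+\phi(S_1)|\le L|S_1|.
\]
Let $Y$ be the set of points whose fibre in $S_1$ has size at least $f/(2L)$. The remaining fibres contain at most half of $S_1$. Hence $|Y|\ge|S_1|/(2f)$, and so $|Y+Y|\le2L^2|Y|$.

Take $Y'$ from Theorem \ref{t:PFR} and put $S_2=S_1\cap\phi^{-1}(Y')$. This set generates a group of rank $O(\log K)$, and $|S_2|\ge|Y'|f/(2L)\ge K^{-O(1)}n$. At least $|S_2|m/(8K)\ge K^{-O(1)}N$ elements of $A'$ have slope in $S_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:old} we may assume $\Lambda\ge1$. We may also assume $\eps\le1/84$.

For finite $B_1,\dots,B_4\subset\Aff(\CC)$, let $E(B_1,B_2,B_3,B_4)$ count the solutions of $g^{-1}h=u^{-1}v$ with $(g,h,u,v)\in B_1\times\dots\times B_4$. Applying Cauchy--Schwarz to this equation, and then to its form $ug^{-1}=vh^{-1}$, gives
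\[
E(B_1,B_2,B_3,B_4)^4\le E(B_1,B_2,B_1,B_2)^2E(B_3,B_4,B_3,B_4)^2\le\prod_{i=1}^4E(B_i).
\]
So the energy of a union of $J$ sets is at most $J^4$ times the largest of their energies. For the partition of Lemma \ref{l:decomp}, two applications of this fact give
\[
E(A)\ll E(A_0)+J^4\max_{j\ge1}E(A_j).
\]

For $A_0$ we use the bound $I(P_\lambda,\Pi_\lambda)\ll X_\lambda^{3/2}+MX_\lambda$ of \cite[Lemma 3.2]{PRRW}, with all three quantities now formed from $A_0$. Since $\sum X_\lambda\le N^2$ and $\sum X_\lambda^2=\mathcal E(A_0)$, Cauchy--Schwarz yields
\[
E(A_0)\ll N\mathcal E(A_0)^{1/2}+MN^2\le(K^{-1/2}\Lambda^{1/2}+1)MN^2.
\]
For $j\ge1$ we use \eqref{e:rank} with $r=O(\log K)$. Its proof only needed $N$ to be an upper bound for the size of the set. Thus, for an absolute constant $C_0$,
\[
E(A)\ll_\eps MN^2\left(1+K^{-1/2}\Lambda^{1/2}+K^{C_0}M^\eps\Lambda^{41/84}\right).
\]
Set $\delta=1/(84(2C_0+1))$ and $K=2\Lambda^{2\delta}$. We obtain $E(A)\ll_\eps M^\eps\Lambda^{1/2-\delta}MN^2$, which is the stated bound. Over $\R$ the factor $M^\eps$ is absent, and we fix $\eps=1/84$ to get an absolute constant.
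\end{proof}

\subsection{Proof of Theorem \ref{t:ST}}\label{s:ST}

The arithmetic input is the following bound for unit equations.

\begin{theorem}[Evertse, Schlickewei and Schmidt \cite{ESS}]\label{t:ESS}
Let $\Gamma\le\CC^*$ have rank $r$ and let $a_1,\dots,a_n\in\CC^*$. The equation $a_1\xi_1+\dots+a_n\xi_n=1$ has at most $\exp((6n)^{3n}(nr+1))$ solutions in $\Gamma^n$ for which no nonempty subsum of the left side vanishes.
\end{theorem}

We first treat bounded $k$. The idea is that the slopes from an unknown point $z$ to three known points satisfy a unit equation. Degenerate solutions could let $z$ move along a curve. If the three lines through $z$ are rich, however, we have enough freedom in choosing the three points to rule this out.

\begin{lemma}\label{l:local}
Let $\Gamma\le\CC^*$ have rank $r$ and let $Q\subset\CC^2$ be finite. Let $\mathcal L$ be the set of lines with slope in $\Gamma$ that contain at least $44$ points of $Q$. Then $I(Q,\mathcal L)\ll e^{O(r)}|Q|^{5/3}$.
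\end{lemma}

\begin{proof}
Take $z=(x,y)\in Q$ and three distinct lines of $\mathcal L$ through $z$, with slopes $\gamma_1,\gamma_2,\gamma_3$. On the $i$th line choose another point of $Q$,
\[
p_i=(x_i,y_i)=z-t_i(1,\gamma_i),\qquad t_i\ne0.
\]
There are at least $43$ choices for each $t_i$. Since $y_i-\gamma_ix_i=y-\gamma_ix$, the cyclic sum of $(y_1-\gamma_1x_1)(\gamma_2-\gamma_3)$ vanishes. That is,
\begin{equation}\label{e:six}
\begin{split}
&(y_3-y_2)\gamma_1+(y_1-y_3)\gamma_2+(y_2-y_1)\gamma_3\\
&\qquad+(x_2-x_1)\gamma_1\gamma_2+(x_3-x_2)\gamma_2\gamma_3+(x_1-x_3)\gamma_3\gamma_1=0.
\end{split}
\end{equation}
For $w\in\mathbb Z^3$ write $\gamma^w=\gamma_1^{w_1}\gamma_2^{w_2}\gamma_3^{w_3}$. The ratio of any two of the six monomials in \eqref{e:six} is $\gamma^{\pm w}$, where $w$ belongs to the set $W$ consisting of
\[
(1,0,0),\qquad(1,-1,0),\qquad(1,1,-1)
\]
and their cyclic shifts. These nine vectors are pairwise non-parallel. Each vector of the first two kinds arises from two unordered pairs of monomials, and each of the third kind from one.

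Put
\[
a=\big(\gamma_1(\gamma_2-\gamma_3)t_1,\ \gamma_2(\gamma_3-\gamma_1)t_2,\ \gamma_3(\gamma_1-\gamma_2)t_3\big).
\]
Call $(z,p_1,p_2,p_3)$ \emph{good} if the $x_i$ are distinct, the $y_i$ are distinct, and $a$ is not in the complex span of any two vectors of $W$. The $\gamma_i$ are distinct and nonzero, so these conditions exclude at most $6+\binom92=42$ planes in $(t_1,t_2,t_3)$-space. A nonzero polynomial of degree at most $42$ cannot vanish on a $43\times43\times43$ grid. Hence every $z$, with any three lines of $\mathcal L$ through it, gives at least one good quadruple. The quadruple determines the three lines.

We claim that each triple $(p_1,p_2,p_3)$ occurs in $\ll e^{O(r)}$ good quadruples. Fixing the triple fixes the coefficients of \eqref{e:six}, and for a good quadruple they are all nonzero. Split \eqref{e:six} into minimal vanishing subsums. Each has at least two terms, so at least three pairs of monomials lie in a common subsum. These pairs give at least two different vectors $w,w'\in W$.

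Divide each subsum by the negative of one of its terms and apply Theorem \ref{t:ESS}, with $n\le5$. As there are only boundedly many splittings, we find that
\begin{equation}\label{e:two}
\gamma^w=c,\qquad\gamma^{w'}=c',
\end{equation}
where $(w,w',c,c')$ belongs to a list of length $\ll e^{O(r)}$ that depends only on $\Gamma$ and $(p_1,p_2,p_3)$.

Now regard $\gamma_i=(y-y_i)/(x-x_i)$ as a rational function of $(x,y)$. At the point $z$,
\[
\frac{d\gamma_i}{\gamma_i}=\frac{dy-\gamma_i\,dx}{\gamma_it_i}.
\]
These three covectors span a two-dimensional space. Up to scaling, the only linear relation between them is $\sum a_i\,d\gamma_i/\gamma_i=0$. Since $a$ is not in the span of $w$ and $w'$, the differentials of $\gamma^w$ and $\gamma^{w'}$ at $z$ are linearly independent. So $z$ is an isolated solution of \eqref{e:two}.

After clearing denominators, which do not vanish at $z$, each equation in \eqref{e:two} has degree at most three in $(x,y)$. By B\'ezout's theorem there are at most nine isolated solutions. This proves the claim.

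Let $d(z)$ be the number of lines of $\mathcal L$ through $z$. We have shown that
\[
\sum_{z\in Q}\binom{d(z)}3\ll e^{O(r)}|Q|^3.
\]
The points with $d(z)\le2$ contribute at most $2|Q|$ incidences. H\"older's inequality, applied to the other points, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ST}]
Let $B$ be the constant of Lemma \ref{l:part}. If $k<176B$, the result follows from Lemma \ref{l:local}. Otherwise define $s\ge1$ by $Bs^{1/2+\eps}=k/176$, so that $s\gg_\eps k^{2-4\eps}$, and apply Lemma \ref{l:part} to $Q$.

There are at most $4|Q|$ exceptional incidences, so at most $8|Q|/k$ lines have $k/2$ or more of them. Let $T$ be the number of remaining lines to be counted. Each of these has at least $k/2$ regular incidences, spread over at most $k/176$ parts. The parts in which it has fewer than $44$ points account for at most $k/4$ of them. Applying Lemma \ref{l:local} to each part $S$ with at least $44$ points, we get
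\[
\frac{Tk}4\ll e^{O(r)}\sum_{S}|S|^{5/3}\le e^{O(r)}|Q|\left(\frac{|Q|}s\right)^{2/3}\ll_\eps e^{O(r)}|Q|^{5/3}k^{-4/3+3\eps}.
\]
Replacing $\eps$ by $\eps/3$ gives the theorem. If $Q$ is real, so are all the lines being counted, and the same argument works with $\eps=0$.
\end{proof}

\subsection{Proof of Lemma \ref{l:part}}\label{s:part}

A semialgebraic set has \emph{complexity} at most $\Delta$ if it is a Boolean combination of at most $\Delta$ polynomial inequalities of degree at most $\Delta$. By quantifier elimination, a set defined by a fixed first-order formula from sets of bounded complexity has bounded complexity. We use three further standard facts. The constants in them depend only on the complexity and the ambient dimension.

\begin{itemize}
\item[(a)] (Cell decomposition \cite[Chapters 3 and 7]{vdD}.) A semialgebraic set is a disjoint union of boundedly many semialgebraic $C^1$ manifolds of bounded complexity. Each of them, of dimension $e$ say, is mapped injectively into $\R^e$ by a coordinate projection.
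\item[(b)] (Polynomial partitioning \cite{GK}.) For any finite $P\subset\R^e$ and $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each connected component of $\{f\ne0\}$ contains $O(|P|/D^e)$ points of $P$.
\item[(c)] If $\deg f\le D$, then a semialgebraic subset of $\R^e$ of dimension $e'$ meets $O(D^{e'})$ components of $\{f\neq0\}$. Indeed, it lies in a real algebraic set of the same dimension and bounded complexity, and for such sets the bound is in \cite{BB}; see also \cite[Theorem A.2]{SoTa}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{l:part}]
First let $P\subset\R^2$. By (b) there is a polynomial $f$ of degree $O(s^{1/2})$ with at most $|P|/s$ points in each component of $\{f\neq0\}$. The points in each component form a part, and each point of $P$ on $\{f=0\}$ forms a part by itself. If a point lies on a line contained in $\{f=0\}$, mark one such line at it. A line not contained in $\{f=0\}$ meets at most $2\deg f+1$ parts. A line contained in $\{f=0\}$ has regular incidences only where it meets another such line, and so at fewer than $\deg f$ points. This proves the last assertion of the lemma.

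For the general case, identify $\CC^d$ with $\R^{2d}$, put $\alpha=1-1/d$, and fix $t\ge1$. We prove the following by induction on $e$.
\begin{quote}
Suppose that $P$ lies in a semialgebraic set $V$ of dimension at most $e$ and complexity at most $\Delta$, and that $|P|\le st$ with $s\ge1$. Then $P$ has a partition into parts of size at most $t$, with at most $e$ lines marked at each point, such that every hyperplane has regular incidences with $O_{\Delta,\eps}(s^{\alpha+\eps})$ parts.
\end{quote}
The lemma is the case $V=\R^{2d}$ and $t=\max\{1,|P|/s\}$.

If $e=0$, then $|P|=O_\Delta(1)$ and we use singletons. Let $e\ge1$. By (a) and the induction hypothesis, we may assume that $V$ is a $C^1$ manifold of dimension $e$, with an injective coordinate projection $\rho:V\to\R^e$.

For each $v\in V$ choose a complex line $\ell_v$ through $v$ as follows. If the real tangent space $T_vV$ contains a one-dimensional complex subspace, use it as the direction of $\ell_v$. Otherwise $T_vV\cap iT_vV=0$, so $e\le d$, and we use the complex span of any nonzero vector of $T_vV$.

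Let $H$ be a hyperplane through $v$ that does not contain $\ell_v$, and let $H_0$ be its translate through the origin. In the first case $T_vV$ maps onto $\CC^d/H_0$, so $T_vV\cap H_0$ has real dimension $e-2$, and $e\le2d$. In the second case it has dimension at most $e-1$, and $e\le d$. Either way,
\begin{equation}\label{e:trans}
\dim_\R(T_vV\cap H_0)\le\alpha e.
\end{equation}

For any hyperplane $H$, let $V_H$ be the set of $v\in V\cap H$ that satisfy \eqref{e:trans}. It is semialgebraic, of complexity $O_\Delta(1)$. Its dimension is at most $\alpha e$, because any $C^1$ manifold inside $V_H$ has its tangent space at $v$ inside $T_vV\cap H_0$. We mark $\ell_p$ at each $p\in P$. Every regular incidence of $H$ then occurs at a point of $V_H$.

For $s>0$, let $F(s)$ be the least integer with the following property. Every subset of $V$ of size at most $st$ has a partition into parts of size at most $t$, with at most $e-1$ lines besides $\ell_p$ marked at each point $p$, such that every hyperplane has regular incidences with at most $F(s)$ parts. Clearly $F(s)\le1$ for $s\le1$.

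For $s>1$, apply (b) to $\rho(P)$ with a degree $D$ to be chosen. By (b) and (c) there is $b\ge1$, depending on $\Delta$ but not on $D$, such that each component contains at most $bst/D^e$ points and each set $\rho(V_H)$ meets at most $bD^{\alpha e}$ components. We partition the points over each component separately. The remaining points lie in $V\cap\{f\circ\rho=0\}$. This set has dimension less than $e$ and complexity $O_{\Delta,D}(1)$, so the induction hypothesis applies to them. Hence
\[
F(s)\le bD^{\alpha e}F(bs/D^e)+B's^{\alpha+\eps},\qquad B'=B'(\Delta,D,\eps).
\]
Choose $D=D(\Delta,\eps)$ so large that $bD^{-e}\le1/2$ and $b^{1+\alpha+\eps}D^{-e\eps}\le1/2$. Induction over dyadic ranges of $s$ then gives
\[
F(s)\le\max\{2B',D^{e(\alpha+\eps)}\}\,s^{\alpha+\eps}\qquad\text{for all }s\ge D^{-e}.
\]
This completes the induction on $e$.
\end{proof}

\subsection{Proof of Corollary \ref{c:grid}}

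\begin{proof}
Regard the lines as a set $A\subset\Aff(\R)$, and let $M\le n$ be the largest number of them that are parallel or concurrent. The incidence bound of Rudnev and Shkredov \cite{RuSh} (see \cite[Theorem 1.1]{PRRW}) states that
\[
I(S\times S,A)\ll|S|^{7/6}E(A)^{1/6}|A|^{1/3}+|S|^{1/2}|A|.
\]
The left side is at least $\alpha n^2$, so $E(A)\gg\alpha^6n^3$. Theorem \ref{t:main} with $m=M$ gives $E(A)\ll(M/n)^{1/2+\delta}n^3$. Comparing the two estimates proves the corollary.
\end{proof}

\section{Appendix: Two Lower Bounds}

\subsubsection*{Positive characteristic}
Let $p$ be a large prime, let $m=\lfloor\sqrt p\rfloor$, and take
\[
A=\{(a,a^2+b):a\in\F_p^*,\ 1\le b\le m\}.
\]
A vertical line contains at most $m$ points of $A$. Since $A$ lies on $m$ parabolas, we can take $M=2m$. Also $m|A|\le p^2$, so Theorem \ref{t:old} applies. The whole group has fewer than $p^2$ elements, and therefore
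\[
E(A)\ge|A|^4/p^2\gg p^4\ge m^{1/2}|A|^{5/2},\qquad\text{whereas}\qquad M|A|^2\ll p^{7/2}.
\]

\subsubsection*{The rationals}
To prove \eqref{e:lower} we use the sets of divisors familiar from the study of GCD sums, which goes back to G\'al \cite{Gal}. Let $p_1<\dots<p_r$ be the first $r$ primes, with $r$ large, and let $S$ be the set of positive divisors of their product. Put $L=2^r$ and $A=S\times\{1,\dots,L\}$. Then $|A|=L^2$ and $M=L$.

Let $1\le k\le r/2$, and let $a,b\in S$ be coprime with $k$ prime factors each. There are $L^2/16^k$ choices of slopes in $S$ with $u_1/g_1=v_1/h_1=a/b$. For each of them, \eqref{e:coords} holds whenever
\[
h_2-g_2=bj,\qquad v_2-u_2=aj
\]
for some integer $j$. Each $j$ with $0\le j\le L/(2p_r^k)$ gives at least $L^2/4$ solutions. Summing over $a$ and $b$,
\[
E(A)\ge\frac{L^5}8\binom rk\binom{r-k}k(16p_r)^{-k}\ge\frac{M|A|^2}8\left(\frac{r^2}{32k^2p_r}\right)^k.
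\]
For $k=\lfloor r/(8\sqrt{p_r})\rfloor$ the last factor is at least $2^k$. Since $p_r\ll r\log r$, we have $k\gg\sqrt{r/\log r}$, and \eqref{e:lower} follows.

\end{document}
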